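\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Herm}{Herm}
\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\CQB}{\mathrm{CQB}}
\newcommand{\dCQB}{{}^{d}\mathrm{CQB}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-homogeneous K\"ahler--Einstein manifolds]
{Non-homogeneous K\"ahler--Einstein manifolds with positive cross quadratic bisectional curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A K\"ahler $C$-space is a compact simply connected homogeneous K\"ahler manifold.
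Ni and Zheng conjectured that a K\"ahler--Einstein manifold is biholomorphic to such a space
if its cross quadratic bisectional curvature is nonnegative and the dual curvature is positive.
We disprove this conjecture in every complex dimension $n\geq 13$, with metrics built over a
flag manifold with four isotropy summands. We also construct K\"ahler--Einstein metrics on
Kronecker moduli spaces with many arrows. They give counterexamples with second Betti number
one, whose Calabi curvature operator is arbitrarily small compared with the Einstein constant.
\end{abstract}

\maketitle

\section*{Introduction}

A compact simply connected K\"ahler manifold is called a {\it K\"ahler $C$-space} if its
holomorphic isometries act transitively. These spaces are the generalized flag manifolds $G/K$.
The Hermitian symmetric ones are characterized, up to biholomorphism, by nonnegative bisectional
curvature (\cite{Mok}). It is a long-standing problem to find a curvature condition which
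characterizes all K\"ahler $C$-spaces.

For this purpose L. Ni \cite{Ni} introduced the {\it cross quadratic bisectional curvature}
$\CQB$ and its dual $\dCQB$. For a K\"ahler--Einstein metric with $\Ric=g$, both are determined
by the curvature operator $Q$ of Calabi and Vesentini on symmetric tensors (\cite{CV}, \cite{It}).
The conditions $\CQB\geq 0$ and $\dCQB>0$ say that all eigenvalues of $Q$ lie in $(-1,1]$.
They are restrictive; for example, a compact manifold with $\dCQB>0$ has no infinitesimal
deformations of its complex structure (\cite{Ni}). Ni and F. Zheng proposed the following
characterization (\cite[Conjecture 1.9 of the arXiv version]{NZ}).

\medskip
{\sc Conjecture.} {\it A K\"ahler--Einstein manifold with $\CQB\geq 0$ and $\dCQB>0$ is
biholomorphic to a K\"ahler $C$-space.}
\medskip

They also raised the possibility that the Einstein assumption is unnecessary. Most of the later
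work concerns the opposite implication, that is, the curvature of the $C$-spaces themselves.
Recently R.-Q. Jian and Z. Zhang \cite{JZ} treated $\CQB$ for the spaces of classical type.
X. Li and P. Petersen \cite{LP} proved that all invariant K\"ahler metrics on $C$-spaces have
positive holomorphic sectional curvature, and they bounded the operator $Q$ of the invariant
K\"ahler--Einstein metric in every Lie type. On the non-homogeneous side, the closest result is
due to Ni, Q. Wang and Zheng \cite{NWZ}. They found K\"ahler metrics of positive orthogonal Ricci
curvature on certain projectivized bundles, with no Einstein condition. That curvature condition
is weaker than $\CQB>0$ and does not involve $\dCQB$. As far as we know, the Conjecture has
remained open.

In this paper we show that it is false. It stays false if we assume in addition that $b_2=1$ and
replace $(-1,1]$ by an arbitrarily small interval around zero. Table 1 compares our manifolds with
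the examples on which the Conjecture was based. Every entry refers to a K\"ahler--Einstein metric
with $\dCQB>0$.

\medskip
\begin{center}
{\small
\begin{tabular}{|l|c|c|c|l|}
\hline
Manifold & $b_2$ & $\CQB$ & Homogeneous & Source\\
\hline\hline
Compact Hermitian symmetric spaces & any & $\geq 0$ & yes & \cite{Ni}, \cite{NZ}\\
Classical $C$-spaces other than $\PP^1$ & $1$ & $>0$ & yes & \cite{Ni}\\
$SU(r+1)/T$ & $r$ & $\geq 0$ & yes & \cite{NZ}\\
$SU(6)/S(U(2)\times U(2)\times U(2))$ & $2$ & $>0$ & yes & \cite{NZ}\\
\hline
$X_{k,N}$ \ $(k\geq 2,\ N\geq 5k-5)$ & $3$ & $>0$ & no & Theorem A\\
$M_m(2,3)$ \ ($m$ large) & $1$ & $>0$ & no & Theorem B\\
\hline
\end{tabular}}

\smallskip
{\sc Table 1.} \ Some manifolds satisfying the hypotheses of the Conjecture
\end{center}
\medskip

Our first construction resembles the method which A. Arvanitoyeorgos and I. Chrysikos \cite{AC} used to find
Einstein metrics on flag manifolds. There the $\fr{t}$-roots reduce the curvature to finitely many
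constants attached to the isotropy summands, and the Koszul form supplies a K\"ahler--Einstein
metric. The Einstein equation of this known metric is then read as a linear system for the unknown
constants. We apply similar steps to a one-parameter family of orbits in place of a single orbit, and
to the full curvature tensor in place of the Ricci tensor.

Section 1 contains the definitions. In Section 2 we describe a K\"ahler--Einstein metric on the
bundle of lines
\[
X_{k,N}=\PP\big(\OO(-1,0)^{\oplus k}\oplus\OO(0,-1)^{\oplus k}\big)\longrightarrow \PP^N\times\PP^N ,
\]
which has dimension $2N+2k-1$. This metric belongs to the class found by N. Koiso and Y. Sakane
\cite{KS}, and only its curvature estimate is new. The estimate is proved in Section 3
(see Theorem \ref{thmX}).

\medskip
{\sc Theorem A.} {\it Let $k\geq 2$ and $N\geq 5k-5$. Then $X_{k,N}$ is not homogeneous, and it
carries a K\"ahler metric with $\Ric=g$ and $\|Q\|\leq 11/(6k)$. In particular $\CQB>0$ and
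$\dCQB>0$. The Conjecture fails in every complex dimension $n\geq 13$.}
\medskip

In Section 4 we make an analogous reduction for the Kronecker moduli space $M_m(p,q)$ of stable
$m$-tuples of linear maps $\C^p\to\C^q$. Here the reduced Einstein equation is a partial
differential equation, which we solve for large $m$ in Section 5 (see Proposition \ref{topology}
and Theorem \ref{thmM}).

\medskip
{\sc Theorem B.} {\it Let $p,q\geq 2$ be coprime. There are constants $m_0$ and $C$ such that for
$m\geq m_0$ the manifold $M_m(p,q)$ has $b_2=1$ and carries a K\"ahler metric with $\Ric=g$ and
$\|Q\|\leq C/m$. For $(p,q)=(2,3)$ it has dimension $6m-12$ and is not homogeneous.}
\medskip

The order $1/m$ is optimal, because $\Ric=g$ implies $\|Q\|\geq 2/(n+1)$ in dimension $n$, and this
is the value for $\PP^n$. Our proof does not give an explicit $m_0$, and we do not decide the
Conjecture for $n\leq 12$. The tangent bundles of our counterexamples are not nef, so they do not
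affect the Campana--Peternell conjecture.

\section{The Calabi operator of a K\"ahler--Einstein manifold}

Let $(M^n,g)$ be a K\"ahler manifold with holomorphic tangent bundle $T_M$ and K\"ahler form
$\omega$. If locally $\omega=\ddb\mathcal{K}$, then $g_{i\bar j}=\mathcal{K}_{i\bar j}$, the Ricci
form is $-\ddb\log\det(g_{i\bar j})$, and
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\mathcal{K}_{i\bar jk\bar l}
+\sum_{a,b} g^{\bar ab}\,\mathcal{K}_{ik\bar a}\,\mathcal{K}_{\bar j\bar l b}.
\end{equation}
In a unitary frame, the curvatures of \cite{Ni} are the following Hermitian forms on
$T_M\otimes T_M$, with summation over repeated indices:
\begin{align*}
\CQB(A)&=\Ric_{k\bar l}A^{ik}\overline{A^{il}}-R_{i\bar jk\bar l}A^{ik}\overline{A^{jl}},\\
\dCQB(A)&=\Ric_{k\bar l}A^{ik}\overline{A^{il}}+R_{i\bar jk\bar l}A^{ik}\overline{A^{jl}}.
\end{align*}
The {\it Calabi operator} is the self-adjoint endomorphism of $S^2T_M\subset T_M\otimes T_M$ given by
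$(QA)^{jl}=R_{i\bar jk\bar l}A^{ik}$. We write $\|Q\|$ for the supremum over $M$ of its operator norm.

Assume that $\Ric=g$, and let $A^s$ be the symmetric part of $A$. Then the two forms are equal to
$|A|^2\mp\langle QA^s,A^s\rangle$. Hence
\begin{equation}\label{crit}
\|Q\|<1\quad\Longrightarrow\quad \CQB>0\ \text{ and }\ \dCQB>0 .
\end{equation}
Also $\tr Q=n$ and $\dim S^2\C^n=n(n+1)/2$, so $\|Q\|\geq 2/(n+1)$.

\begin{lemma}\label{nonhom}
Let $M$ be a compact complex manifold, and let $\gamma:\PP^1\to M$ be a holomorphic map such that
$\OO(-1)$ is a quotient of $\gamma^*T_M$. Then $M$ is not homogeneous.
\end{lemma}

\begin{proof}
The tangent bundle of a homogeneous complex manifold is generated by global sections. This property
passes to pull-backs and to quotients, and $\OO(-1)$ does not have it.
\end{proof}

\section{K\"ahler--Einstein metrics over flag manifolds}

\subsection{$\fr{t}$-roots and the Koszul form}
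We use the following standard facts (\cite{AP}; see also \cite[Sections 2 and 3]{AC}). Let $F=G/K$
be a flag manifold of a compact semisimple group, with an invariant complex structure. The
$\fr{t}$-roots are the nonzero restrictions of the roots to the real form $\fr{t}$ of the center of
$\fr{k}^{\C}$ on which they are real. The holomorphic tangent space is a sum of inequivalent
irreducible $K$-modules $\fr{m}_\xi$, one for each positive $\fr{t}$-root $\xi$. We put
$d_\xi=\dim_\C\fr{m}_\xi$.

Each $\lambda\in\fr{t}^*$ defines a closed invariant $(1,1)$-form $\omega_\lambda$, which on
$\fr{m}_\xi$ is $(\lambda,\xi)$ times a fixed positive form. If $\delta$ is the Koszul form, that
is, half the sum of the positive complementary roots, then $\omega_{2\delta}$ is a K\"ahler form
equal to its own Ricci form. If $\lambda$ is an integral weight, there is a Hermitian line bundle
such that $s=\log|\cdot|^2$ satisfies $\ddb s=\omega_\lambda$ on the complement $X^\circ$ of the
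zero section. We omit pull-backs from the notation.

Following Calabi \cite{Ca}, we take a function $f(s)$ with positive second derivative and put
\begin{equation}\label{ansatz}
\omega=\omega_{2\delta}+\ddb f(s)=\omega_{2\delta+\tau\lambda}+\varphi\, i\partial s\wedge\bar\partial s,
\qquad \tau=\frac{df}{ds},\quad \varphi=\frac{d\tau}{ds}.
\end{equation}
We regard $\varphi$ as a function of $\tau$. Conversely, a positive function $\varphi(\tau)$
determines $s$ and $f$ by integration.

\begin{prop}\label{ode}{\rm (cf. \cite{KS})}
Suppose that $(2\delta+\tau\lambda,\xi)>0$ for every positive $\fr{t}$-root $\xi$, and let
$D(\tau)=\prod_\xi(2\delta+\tau\lambda,\xi)^{d_\xi}$. If $(\varphi D)'=-\tau D$, then the metric
\eqref{ansatz} satisfies $\Ric=g$.
\end{prop}

\begin{proof}
Locally $s=z_0+\bar z_0+\theta$, where $z_0$ is a logarithmic fiber coordinate and $\theta$ is a
function on $F$. The volume form is a constant multiple of
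$\varphi D\,\omega_{2\delta}^{\dim F}\wedge i\,dz_0\wedge d\bar z_0$. So the Ricci form is
$\omega_{2\delta}-\ddb\log(\varphi D)$. The hypothesis gives $\frac{d}{ds}\log(\varphi D)=-\tau$,
and hence $\log(\varphi D)+f$ is constant.
\end{proof}

\subsection{A flag manifold with four isotropy summands}
Let $N\geq k\geq 2$, put $a=N+1$, and take
\[
F=\PP^{k-1}\times\PP^{k-1}\times\PP^N\times\PP^N,\qquad G=SU(k)^2\times SU(a)^2 .
\]
There are four positive $\fr{t}$-roots, which we label $1,\dots,4$. The corresponding fundamental
weights $\Lambda_\xi$ give the Fubini--Study forms $\omega_\xi=\ddb\log(1+|z_\xi|^2)$ of the factors,
and $2\delta=k\Lambda_1+k\Lambda_2+a\Lambda_3+a\Lambda_4$.

A point of $X_{k,N}$ is a line spanned by a pair $(v_1,v_2)$, where $v_1\in\OO(-1,0)\otimes\C^k$ and
$v_2\in\OO(0,-1)\otimes\C^k$. The dense open set $X^\circ=\{v_1\neq0,\ v_2\neq 0\}$ is a
$\C^*$-bundle over $F$. For the standard norms, the function $s=\log(|v_1|^2/|v_2|^2)$ satisfies
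$\ddb s=\omega_1-\omega_2+\omega_3-\omega_4$. We write $\lambda=\sum n_\xi\Lambda_\xi$ and
$2\delta+\tau\lambda=\sum x_\xi\Lambda_\xi$, and obtain the following table.

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\xi$ & $1$ & $2$ & $3$ & $4$\\
\hline
$d_\xi$ & $k-1$ & $k-1$ & $N$ & $N$\\
$n_\xi$ & $1$ & $-1$ & $1$ & $-1$\\
$x_\xi$ & $k+\tau$ & $k-\tau$ & $a+\tau$ & $a-\tau$\\
\hline
\end{tabular}

\smallskip
{\sc Table 2.} \ The data of the four isotropy summands
\end{center}
\medskip

For $|\tau|\leq k$ put $w=k^2-\tau^2$ and $c=a^2-k^2>0$. Up to a constant factor,
$D=w^{k-1}(c+w)^N$. The equation of Proposition \ref{ode} is solved by
$\varphi D=\frac12\int_0^w y^{k-1}(c+y)^N dy$. After the substitution $y=tw$ this becomes
\begin{equation}\label{profile}
\varphi=\frac{w\,h(w)}{2k},\qquad
h(w)=k\int_0^1t^{k-1}\Big(t+(1-t)\frac{c}{c+w}\Big)^N dt .
\end{equation}

\begin{prop}\label{extend}
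The metric given by \eqref{ansatz} and \eqref{profile} extends to a K\"ahler metric on $X_{k,N}$
with $\Ric=g$.
\end{prop}

\begin{proof}
The function $\varphi$ is smooth on $[-k,k]$ and positive inside. Since $h(0)=1$, we have
$\varphi(\pm k)=0$ and $\varphi'(\pm k)=\mp1$. Therefore $s=\int_0^\tau d\tau/\varphi$ maps $(-k,k)$
onto $\R$, and the metric is defined on all of $X^\circ$.

Near $\tau=-k$ the difference $s-\log(k+\tau)$ is smooth. So $k+\tau$ is a smooth function of $e^s$
which vanishes at $0$ and has positive derivative there. Hence $f=-ks+f_0(e^s)$ with $f_0$ smooth
and $f_0'(0)>0$, and
\[
\omega=2k\,\omega_2+(a-k)\,\omega_3+(a+k)\,\omega_4+\ddb f_0\big(|v_1|^2/|v_2|^2\big).
\]
This form is smooth and positive along $\{v_1=0\}$. The set $\{v_2=0\}$ is treated symmetrically,
and $\Ric=g$ holds everywhere by continuity.
\end{proof}

\section{The Calabi operator of the manifolds $X_{k,N}$}

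\subsection{Calculation of the curvature tensor}
At a point of $X^\circ$ the tangent space is the orthogonal sum of the fiber direction and the four
isotropy summands. We give the fiber direction the label $0$ and put $d_0=1$.

\begin{prop}\label{constants}
Let $\{e_\alpha\}$ be a unitary frame adapted to this decomposition. If $e_\alpha$ and $e_\gamma$ lie
in the summands $\xi$ and $\eta$, then
$R_{\alpha\bar\beta\gamma\bar\nu}=B_{\xi\eta}(\delta_{\alpha\beta}\delta_{\gamma\nu}+\delta_{\alpha\nu}\delta_{\gamma\beta})$.
Here $B$ is symmetric, and for $1\leq\xi,\eta\leq4$
\begin{equation}\label{B}
B_{00}=-\frac{\varphi''}{2},\qquad B_{0\xi}=-\Big(\frac{n_\xi\varphi}{x_\xi}\Big)',\qquad
B_{\xi\eta}=\frac{\delta_{\xi\eta}}{x_\xi}-\frac{n_\xi n_\eta\,\varphi}{x_\xi x_\eta}.
\end{equation}
The eigenvalues of $Q$ are the numbers $2B_{\xi\eta}$ with $0\leq\xi,\eta\leq 4$, and
\begin{equation}\label{linear}
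B_{\xi\xi}+\sum_{\eta=0}^4 d_\eta B_{\xi\eta}=1\qquad(0\leq\xi\leq4).
\end{equation}
\end{prop}

\begin{proof}
By $G$-invariance we may work over the origin of the affine coordinates $z=(z_1,\dots,z_4)$ of $F$,
with $s=z_0+\bar z_0+\sum n_\xi\log(1+|z_\xi|^2)$. A potential for $\omega$ has the expansion
\[
\mathcal{K}=f+\sum_\xi x_\xi\Big(|z_\xi|^2-\frac{|z_\xi|^4}{2}\Big)
+\frac{\varphi}{2}\Big(\sum_\xi n_\xi|z_\xi|^2\Big)^2+O(|z|^6),
\]
where $f$, $x_\xi$ and $\varphi$ are evaluated at $s=z_0+\bar z_0$. Recall that
$d/ds=\varphi\,d/d\tau$. At $z=0$ the metric is diagonal, with entries $\varphi$ and $x_\xi$. The
only nonzero derivatives of type $(2,1)$ are $\mathcal{K}_{00\bar0}=\varphi\varphi'$ and
$\mathcal{K}_{0\alpha\bar\alpha}=n_\xi\varphi$, for $\alpha$ in a summand $\xi\geq1$. By
\eqref{curv}, the nonzero components in these coordinates are, up to the symmetries of $R$,
\begin{gather*}
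R_{0\bar00\bar0}=-\varphi^2\varphi'',\qquad
R_{0\bar0\alpha\bar\alpha}=-n_\xi\varphi\varphi'+n_\xi^2\varphi^2/x_\xi,\\
R_{\alpha\bar\beta\gamma\bar\nu}=(x_\xi\delta_{\xi\eta}-n_\xi n_\eta\varphi)
(\delta_{\alpha\beta}\delta_{\gamma\nu}+\delta_{\alpha\nu}\delta_{\gamma\beta})
\qquad(\alpha,\beta,\gamma,\nu\neq0).
\end{gather*}
Normalizing the frame gives \eqref{B}. It follows that $Q$ multiplies
$e_\alpha\otimes e_\gamma+e_\gamma\otimes e_\alpha$ by $2B_{\xi\eta}$. Finally, \eqref{linear} is the
equation $\Ric=g$.
\end{proof}

\subsection{Estimates for the constants}
A dot will denote $d/dw$. By \eqref{profile} and \eqref{B},
\begin{equation}\label{fiber}
\begin{aligned}
2kB_{00}&=h+w\dot h-2\tau^2(2\dot h+w\ddot h), & 2kB_{01}&=h+2\tau(k-\tau)\dot h,\\
2kB_{11}&=1+(k-\tau)^2\,\frac{1-h}{w}, & 2kB_{12}&=h .
\end{aligned}
\end{equation}
Replacing $\tau$ by $-\tau$ gives $B_{02}$ and $B_{22}$. All these constants are controlled by the
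single number $\dot h(0)$. As in \cite{AC}, we obtain this unknown from the linear system
\eqref{linear}.

\begin{lemma}\label{hlemma}
Let $\sigma=N/((k+1)c)$. Then $2kB_{00}=1+4k^2\sigma$ at $\tau=-k$. For $w\geq 0$ we have
\[
0\leq 1-h\leq\sigma w,\qquad -\sigma\leq\dot h\leq0,\qquad 0\leq w\ddot h\leq\sigma .
\]
\end{lemma}

\begin{proof}
At $\tau=-k$ we have $\varphi=0$ and $\varphi'=1$, so the limits of \eqref{B} are
\[
B_{01}=B_{00},\qquad B_{02}=\frac1{2k},\qquad B_{03}=-\frac1{a-k},\qquad B_{04}=\frac1{a+k}.
\]
The equation $\xi=0$ of \eqref{linear} becomes $(k+1)B_{00}+\frac{k-1}{2k}-\frac{2kN}{c}=1$. This
proves the first claim, and comparison with \eqref{fiber} gives $\dot h(0)=-\sigma$.

By \eqref{profile}, $h$ is a linear combination of the functions $(c+w)^{-j}$, $0\leq j\leq N$, with
positive coefficients. So $h$ is decreasing and convex, and $\ddot h$ is decreasing. This gives the
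bounds for $h$ and $\dot h$, and also $0\leq w\ddot h(w)\leq\dot h(w)-\dot h(0)\leq\sigma$.
\end{proof}

\begin{theorem}\label{thmX}
If $k\geq2$ and $N\geq5k-5$, then the metric of Proposition \ref{extend} satisfies
$\|Q\|\leq 11/(6k)$.
\end{theorem}

\begin{proof}
Put $\varepsilon=k^2\sigma$. The ratio $c/N=N+2-(k^2-1)/N$ increases with $N$, and for $N=5k-5$ we
have $c=8(k-1)(3k-2)$. Therefore
\[
\varepsilon\leq\frac{5k^2}{8(3k^2+k-2)}\leq\frac5{24}.
\]
Since $X^\circ$ is dense, it suffices to prove that $|2kB_{\xi\eta}|\leq 11/6$ for all $\xi,\eta$.

Lemma \ref{hlemma} gives $0\leq 1-2\varepsilon\leq h+w\dot h\leq1$ and
$|2\dot h+w\ddot h|\leq2\sigma$. Also $|2\tau(k-\tau)|\leq 4k^2$ and $(k-\tau)^2\leq4k^2$. Hence
\eqref{fiber} yields
\[
|2kB_{\xi\eta}|\leq1+4\varepsilon\leq 11/6\qquad(0\leq\xi,\eta\leq2).
\]

Now let $\eta\in\{3,4\}$. Then $x_\eta\geq a-k\geq4k-4\geq2k$. From $\varphi\leq w/(2k)\leq k/2$ we
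get $\varphi/x_\eta\leq1/4$, and $0\leq\varphi/x_\xi\leq1$ for $1\leq\xi\leq4$. So \eqref{B} gives
$|2kB_{\xi\eta}|\leq1$ for $1\leq\xi\leq4$. Finally $\varphi'=-(\tau/k)(h+w\dot h)$ has absolute
value at most $1$, and therefore
\[
|2kB_{0\eta}|=\frac{2k}{x_\eta}\,\Big|\frac{\varphi}{x_\eta}-n_\eta\varphi'\Big|\leq\frac54 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
The curvature statements follow from Theorem \ref{thmX} and \eqref{crit}. A summand $\OO(0,-1)$
defines a section of $X_{k,N}\to\PP^N\times\PP^N$ with normal bundle
$\OO^{\oplus(k-1)}\oplus\OO(-1,1)^{\oplus k}$. We restrict this section to a line in the first factor
and apply Lemma \ref{nonhom}. Thus $X_{k,N}$ is not homogeneous.

The manifolds $X_{2,N}$ with $N\geq5$ cover all odd dimensions $n\geq13$. For even $n\geq14$ we take
$X_{2,N}\times\PP^1$ with the product K\"ahler--Einstein metric. The additional eigenvalues of $Q$
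are $0$ and $1$, so $\CQB\geq0$ and $\dCQB>0$. Lemma \ref{nonhom} applies to the same curve.
\end{proof}

\begin{remark}
By Lemma \ref{hlemma}, the number $(1+4k^2\sigma)/k$ is an eigenvalue of $Q$ along $\{v_1=0\}$. For
$k=2$ it equals $11/12$ when $N=5$, and it is at least $127/126$ when $2\leq N\leq4$. So the metric
on $X_{2,N}$ has $\CQB\geq0$ exactly when $N\geq5$.
\end{remark}

\section{Kronecker moduli spaces}

\subsection{Description as a quotient}
Fix coprime integers $p,q\geq2$. Let $V=\Hom(\C^p,\C^q)$ and $r=pq$, and let $L$ be the image of
$U(p)\times U(q)$ in $U(V)$. The group $L$ has dimension $p^2+q^2-1$, contains the unit scalars and
acts irreducibly on $V$. Let $\fr{l}$ be its Lie algebra. With respect to the trace form, the
Hermitian operators split orthogonally as $\Herm(V)=i\fr{l}\oplus W$. The elements of $W$ are
traceless, so Schur's lemma shows that
\begin{equation}\label{noinv}
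W\ \text{carries no nonzero $L$-invariant linear function.}
\end{equation}
For $m\geq r$ we regard $A=(A_1,\dots,A_m)\in V^m$ as a linear map $\C^m\to V$, and we put
\[
Z_m=\{A\in V^m: AA^*-I\in W\},\qquad \Omega=\{Y\in W: I+Y\geq0\}.
\]
The set $\Omega$ is a compact convex neighborhood of $0$ in $W$ which does not depend on $m$. The map
$Y=AA^*-I$ sends $Z_m$ onto $\Omega$, and its fibers are the orbits of $U(m)$.

A tuple $A$ is {\it stable} if $p\dim U'>q\dim U$ for all subspaces $U\subset\C^p$ and
$U'\subset\C^q$ with $\sum_jA_jU\subset U'$, other than the pairs $(0,0)$ and $(\C^p,\C^q)$. We use
the following results of A. King \cite{Ki}, in the coprime case. The stable tuples form a Zariski
open set $V^m_s=L^\C\cdot Z_m$, on which $L^\C$ acts freely. Each orbit in this set meets $Z_m$ in a
single $L$-orbit. The quotient
\[
M_m=M_m(p,q)=V^m_s/L^\C=Z_m/L
\]
is a projective manifold of dimension $n=mr-\dim L$, and $V^m_s\to M_m$ is a principal bundle. The
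first assertion below is known (cf. \cite{FRS}).

\begin{prop}\label{topology}
If $m>r$, then $b_2(M_m)=1$. If $m\geq6$, then $M_m(2,3)$ is not homogeneous.
\end{prop}

\begin{proof}
Every surjective $A:\C^m\to V$ is stable. So the complement of $V^m_s$ has complex codimension at
least $m-r+1\geq2$, and $V^m_s$ is $2$-connected. Hence $M_m$ is simply connected, and
$\pi_2(M_m)=\pi_1(L)$ has rank one.

Let $(p,q)=(2,3)$, and let $e_{ij}\in V$ be the elementary matrices. For $(x,y)\in\C^2\setminus\{0\}$
put
\[
A(x,y)=(e_{11},\ xe_{21},\ ye_{21},\ e_{22},\ e_{32},\ 0,\dots,0).
\]
The images of any nonzero vector of $\C^2$ span a space of dimension at least $2$, and the images of
$\C^2$ span $\C^3$. So $A(x,y)$ is stable. For $t\in\C^*$ define $g_t\in L^\C$ by
$g_tX=\mathrm{diag}(1,t,t)\,X\,\mathrm{diag}(1,t^{-1})$. Then $A(tx,ty)=g_tA(x,y)$, and we obtain a
map $\gamma:\PP^1\to M_m$.

The tangent space of $M_m$ at $[A]$ is $V^m/\fr{l}^\C A$. Along $\gamma$ we have $A_m=0$. So the
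projection to the last factor maps $\gamma^*T_{M_m}$ onto the bundle
$(\C^2\setminus\{0\})\times_{\C^*}V$. In this bundle a vector of weight $j$ for $g_t$ gives a direct
summand $\OO(j)$. The vector $e_{12}$ has weight $-1$, and Lemma \ref{nonhom} applies.
\end{proof}

\subsection{The Einstein equation for invariant potentials}
We first describe the K\"ahler quotient metric by data which do not depend on $m$. Its potential and
its Ricci form are known from \cite{HKLR} and \cite{Fu}; see \cite{Zh} for a recent use of its
curvature. We derive the formulas that we need.

Consider the map $(\zeta,Y)\mapsto e^\zeta(I+Y)e^\zeta$ from $i\fr{l}\times W$ to $\Herm(V)$. Let
$Y\in\Omega$ and $S=I+Y=AA^*$. The differential at $(0,Y)$ is $(\zeta,Y')\mapsto\zeta S+S\zeta+Y'$.
It is invertible, because $\tr\big(\zeta(\zeta S+S\zeta+Y')\big)=2|\zeta A|^2$ and the action is
free. Since $\Omega$ is compact, the map is a diffeomorphism from an $L$-invariant neighborhood of
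$\{0\}\times\Omega$ onto a neighborhood $\mathcal{U}$ of $I+\Omega$. On $\mathcal{U}$ we define
\[
\pi\big(e^\zeta(I+Y)e^\zeta\big)=Y,\qquad \Phi\big(e^\zeta(I+Y)e^\zeta\big)=2\tr\zeta .
\]
Then $\Phi$ vanishes on $I+W$ near $I+\Omega$. Also $d\Phi_S=\tr$ for $S\in I+\Omega$, as one checks
separately on $W$ and on the vectors $\zeta S+S\zeta$.

For $g\in L^\C$ and $A\in Z_m$ put $\Psi(gA)=\log|\det g|^2$. This is a well defined function on
$V^m_s$ with $\Psi(gA)=\Psi(A)+\log|\det g|^2$ for all $A\in V^m_s$. Near $Z_m$ it equals
$\Phi(AA^*)$, so it is smooth. Therefore $\ddb\Psi$ descends to a $U(m)$-invariant closed
$(1,1)$-form $\omega$ on $M_m$.

Let $\mathcal{A}$ be the space of restrictions to $\Omega$ of smooth $L$-invariant functions on $W$.
A theorem of G. Schwarz \cite{Sch} states that a smooth invariant of a compact linear group is a
smooth function of any set of generators of the polynomial invariants. The polynomial invariants of
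$U(m)$ on $V^m$ are generated by the entries of $AA^*$. Hence, for every $m\geq r$, the space
$\mathcal{A}$ is also the space of smooth $U(m)$-invariant functions on $M_m$.

For $u\in\mathcal{A}$ put $\omega_u=\omega+\ddb u$. Let $H_u$ be the complex Hessian of $u$ on the
fixed manifold $M_r$. Define $D_u(Y)\in\Herm(V)$ by $\tr(D_u S')=d(u\circ\pi)_{I+Y}(S')$ for all
$S'\in\Herm(V)$. Finally, let $Eu(Y)=du_Y(Y)$ be the Euler operator of $W$.

\begin{prop}\label{reduced}
The form $\omega$ is K\"ahler. For $u\in\mathcal{A}$ the following hold.
\begin{enumerate}
\item In a suitable $\omega$-unitary frame at a point of $M_m$, the form $\omega_u$ is block
diagonal. It has one block $I+H_u$ and $m-r$ blocks $I+D_u$, all taken at the same $Y$.
\item We have $\tr D_u=-Eu$.
\item There is $f\in\mathcal{A}$, independent of $m$, such that a K\"ahler form $\omega_u$ has Ricci
form $m\,\omega_u$ provided that $\mathcal{F}_m(u):=\log(\omega_u^n/\omega^n)+mu-f$ vanishes. Moreover
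\begin{equation}\label{MA}
\mathcal{F}_m(u)=\log\det(I+H_u)+(m-r)\log\det(I+D_u)+mu-f .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For $A\in Z_m$ let $T_A\subset V^m$ be the orthogonal complement of $\fr{l}^\C A$. We use the
holomorphic chart $\chi_A(z)=[A+z]$, $z\in T_A$. In this chart $\omega_u$ has the potential
\begin{equation}\label{chart}
\Xi\big((A+z)(A+z)^*\big),\qquad \Xi=\Phi+u\circ\pi .
\end{equation}
Its complex Hessian at $0$ is $d\Xi(zz^*)+d^2\Xi(zA^*,Az^*)$. For $z\in T_A$ we have
$zA^*\in W\otimes\C$. So for $u=0$ this Hessian is $\tr(zz^*)=|z|^2$, and $\omega$ is K\"ahler.

After acting by $U(m)$ we may assume that $A=(A',0)$ with $A'\in Z_r$. Then
$T_A=T_{A'}\oplus V^{m-r}$. For $z=(z',z'')$ we have $zA^*=z'(A')^*$ and
$zz^*=z'(z')^*+z''(z'')^*$. This proves (1).

The function $u\circ\pi$ is locally invariant under scaling, because $I\in i\fr{l}$. So its
differential at $S=I+Y$ vanishes on $S$. Its value on $I=S-Y$ is therefore $-du_Y(Y)$, which
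proves (2).

Let $\{\zeta_a\}$ be an orthonormal basis of $i\fr{l}$. Contracting the holomorphic volume form of
$V^m$ with the vector fields $\zeta_aA$ gives a holomorphic $n$-form $\Theta$ with
$g^*\Theta=(\det g)^m\Theta$. Hence $e^{-m\Psi}\,i^{n^2}\Theta\wedge\bar\Theta$ descends to a volume
form $\mu$ on $M_m$, whose Ricci form is $m\omega$. Evaluating on $T_A$ we find that $\mu$ is a
constant multiple of $e^f\omega^n$, where
\[
f=\log\det\big(\langle\zeta_aA,\zeta_bA\rangle\big)=\log\det\big(\tr(\zeta_b\zeta_a(I+Y))\big).
\]
If $\mathcal{F}_m(u)=0$, then $\omega_u^n$ is a constant multiple of $e^{-mu}\mu$, so its Ricci form
is $m\omega_u$. Formula \eqref{MA} follows from (1).
\end{proof}

The factor $\det(I+D_u)^{m-r}$ plays the role of the factors $x_\xi^{d_\xi}$ in Section 2. In both
cases the dimension enters the equation only through the multiplicities of the summands and the
Einstein constant.

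\section{K\"ahler--Einstein metrics on Kronecker moduli spaces}

We solve \eqref{MA} to high order in $1/m$ and then correct the approximate solution. This scheme is
familiar from adiabatic limits, for example from \cite{Fi}. In our case the dimension grows with $m$,
and we must check that the linear estimates lose only a fixed power of $m$.

\subsection{Approximate solutions}

\begin{lemma}\label{approx}
There are $u_1,u_2,\ldots\in\mathcal{A}$ with the following property. For each $J\geq1$, the function
$u^J=\sum_{j=1}^Jm^{-j}u_j$ satisfies $\mathcal{F}_m(u^J)=m^{-J}\beta_J(1/m,Y)$ for large $m$, where
$\beta_J$ is smooth near $\{0\}\times\Omega$.
\end{lemma}

\begin{proof}
We first show that $1-E$ maps $\mathcal{A}$ onto itself. Let $\psi\in\mathcal{A}$. By \eqref{noinv}
we have $d\psi_0=0$, so $(\psi(tY)-\psi(0))/t^2$ is smooth in $(t,Y)$. Thus
\[
v(Y)=\psi(0)-\int_0^1\frac{\psi(tY)-\psi(0)}{t^2}\,dt
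\]
belongs to $\mathcal{A}$, and an integration by parts gives $(1-E)v=\psi$.

Put $s=1/m$. By \eqref{MA},
\[
s\,\mathcal{F}_m(u)=s\log\det(I+H_u)+(1-rs)\log\det(I+D_u)+u-sf .
\]
For $u=\sum_{j\leq J}s^ju_j$, the right side is a smooth invariant function on $M_r$ which depends
smoothly on $s$ near $0$. By Schwarz's theorem it is a smooth function of $(s,Y)$. It vanishes at
$s=0$. By Proposition \ref{reduced}(2), its coefficient of $s^j$ for $1\leq j\leq J$ is
$(1-E)u_j-f_j$, where $f_j\in\mathcal{A}$ depends only on $f,u_1,\dots,u_{j-1}$. We choose the $u_j$
inductively so that these coefficients vanish.
\end{proof}

From now on $J$ is fixed and $m$ is large. The letter $C$ denotes constants which may depend on
$p,q,J$, but not on $m$. By Proposition \ref{reduced}(1), the form $\omega_J=\omega_{u^J}$ is
K\"ahler. We write $\Delta v=\tr_{\omega_J}\ddb v$.

\subsection{The linearized equation}

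\begin{lemma}\label{sup}
For large $m$, every $U(m)$-invariant $v\in C^2(M_m)$ satisfies
$\sup|v|\leq C\sup|(\Delta+m)v|$.
\end{lemma}

\begin{proof}
Put $u=u^J$. For $v\in\mathcal{A}$, Proposition \ref{reduced} gives
$\Delta v=-mEv+\mathcal{L}_mv$, where
\[
\mathcal{L}_mv=\tr\big((I+H_u)^{-1}H_v\big)+rEv-(m-r)\tr\big((I+D_u)^{-1}D_uD_v\big).
\]
Since $u=O(1/m)$, the functions $\mathcal{L}_mv$ are uniformly bounded for fixed $v$. Near $Y=0$ we
identify $\C^r$ with $V$ and use the smooth section $Y\mapsto((I+Y)^{1/2},0)$ of $Z_m\to\Omega$. It
shows that an invariant $C^2$ function is a $C^2$ function of $Y$ there, and the same formula applies
to it. It also shows that $\mathcal{L}_m$ is a second order operator whose coefficients are smooth in
$(1/m,Y)$ near $(0,0)$. At the identity matrix in $Z_r$ we have $T_I=W\otimes\C$. So the principal
part of $\mathcal{L}_m$ at $(1/m,Y)=(0,0)$ is the Euclidean Laplacian $\Delta_W$.

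Let $\mathcal{P}=m^{-1}(\Delta+m)$ and $b=m|Y|^2$. There is $C_1\geq1$ with
\[
\mathcal{P}b=-b+\mathcal{L}_m|Y|^2\leq-b+C_1 .
\]
Put $\kappa=\sup_{\{b\leq2C_1\}}|v|+\sup|\mathcal{P}v|$. We claim that
\begin{equation}\label{barrier}
|v|\leq\kappa(1+b).
\end{equation}
Suppose that the maximum $\nu$ of $v/b$ on $\{b\geq2C_1\}$ exceeds $\kappa$. Then it is attained at a
point where $b>2C_1$, and $v-\nu b$ has a local maximum equal to $0$ at this point. There we get
$\mathcal{P}v\leq\nu\,\mathcal{P}b\leq-\nu C_1<-\kappa$, which is impossible. The same argument
applies to $-v$, and \eqref{barrier} follows.

Next we claim that $\sup_{\{b\leq2C_1\}}|v|\leq C\sup|\mathcal{P}v|$ for large $m$. Otherwise there
are functions $v_m$, along a sequence $m\to\infty$, with $\sup_{\{b\leq2C_1\}}|v_m|=1$ and
$\sup|\mathcal{P}v_m|\to0$. In the variable $y=\sqrt m\,Y$, the coefficients of $\mathcal{P}$ converge
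smoothly on compact sets to those of $\Delta_W-E+1$. By \eqref{barrier} we may assume that
$|v_m|\leq2(1+|y|^2)$. We apply interior elliptic estimates in the fixed space $W$
(\cite[Theorem 9.11]{GT}). A subsequence converges locally uniformly to a nonzero $L$-invariant
function $v_\infty$ of at most quadratic growth, with
\[
(\Delta_W-E)v_\infty=-v_\infty .
\]
The operator $\Delta_W-E$ is symmetric for the Gaussian measure, and it acts by $-j$ on Hermite
polynomials of degree $j$. The growth bound allows us to pair the equation with these polynomials.
Thus $v_\infty$ is orthogonal to all of them with $j\neq1$, so it is linear. This contradicts
\eqref{noinv}.

Since $b\leq Cm$, the two claims give $\sup|v|\leq Cm\sup|\mathcal{P}v|$.
\end{proof}

In Euclidean space we measure derivatives by their norms as multilinear maps, and $[\,\cdot\,]$
denotes the H\"older seminorm of exponent $1/2$. The next lemma is the interior Schauder estimate,
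with attention to the dimension. Heat kernel proofs of such estimates are standard in infinite
dimensional analysis (cf. \cite{CD}).

\begin{lemma}\label{schauder}
There is an absolute integer $\ell\geq1$ with the following property. Let
$\mathcal{D}=\sum a^{ij}\partial_i\partial_j+c_0$ on the ball $B_R\subset\R^d$, where $c_0$ is a
constant and $(a^{ij})$ has eigenvalues in $[1/\Lambda,\Lambda]$. Suppose that $d$, $|c_0|$ and all
$[a^{ij}]$ are at most $\Gamma$. Then for $R'<R$ and $v\in C^{2,1/2}(\overline{B_R})$,
\[
\|v\|_{C^{2,1/2}(B_{R'})}\leq C(R,R',\Lambda)\,\Gamma^\ell
\Big(\|\mathcal{D}v\|_{C^{1/2}(B_R)}+\sup_{B_R}|v|\Big).
\]
\end{lemma}

\begin{proof}
In this proof the constants depend only on $R,R',\Lambda$. Let $v$ have compact support, and let
$\psi$ be its Euclidean Laplacian. The heat flow of $\psi$ is
$\psi_t(x)=\mathbb{E}\,\psi(x+\sqrt{2t}\,\mathcal{G})$, where $\mathcal{G}$ is a standard Gaussian
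vector. A derivative of $\psi_t$ in $j\geq1$ unit directions equals
\[
(2t)^{-j/2}\,\mathbb{E}\big((\psi(x+\sqrt{2t}\,\mathcal{G})-\psi(x))\,\mathcal{H}(\mathcal{G})\big),
\]
where $\mathcal{H}$ is a Hermite polynomial with $L^2$ norm at most $\sqrt{j!}$. So
$|\nabla^j\psi_t|\leq Cd^{1/4}t^{1/4-j/2}[\psi]$ for $j=2,3$. Now
$\nabla^2v=-\int_0^\infty\nabla^2\psi_t\,dt$. To compare its values at $x$ and $x'$, we use $j=2$ for
$t\leq|x-x'|^2$ and $j=3$ for larger $t$. This gives $[\nabla^2v]\leq Cd^{1/4}[\psi]$. After a linear
change of variables, the same estimate holds for $\psi=\sum a^{ij}(x_0)\partial_i\partial_jv$.

If $v$ is supported in a ball of radius $\varrho$ about $x_0$, then
\[
\Big[\sum(a^{ij}-a^{ij}(x_0))\partial_i\partial_jv\Big]\leq C\Gamma^3\varrho^{1/2}[\nabla^2v].
\]
This term can be absorbed when $\varrho$ is at most a small multiple of $\Gamma^{-7}$. For general
$v$ we multiply by a radial cut-off function about $x_0$, whose radius is a small multiple of
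$\Gamma^{-7}\,\mathrm{dist}(x_0,\partial B_R)$. In the interior norms of \cite[Section 6.1]{GT} we
obtain
\[
[v]^*_{2,1/2}\leq C\,\Gamma^{\ell'}\big(\|\mathcal{D}v\|_{C^{1/2}}+|v|^*_2\big)
\]
with $\ell'$ absolute. Finally $|v|^*_2\leq\epsilon[v]^*_{2,1/2}+C\epsilon^{-4}\sup|v|$ for
$0<\epsilon<1$. This interpolation inequality is proved along line segments, so its constant does not
depend on $d$. We conclude by taking for $\epsilon$ a small multiple of $\Gamma^{-\ell'}$.
\end{proof}

\subsection{Solution of the Einstein equation}

\begin{theorem}\label{thmM}
For large $m$, the manifold $M_m$ carries a K\"ahler metric with $\Ric=m\,g$ and $\|Q\|\leq C$, where
$C$ does not depend on $m$.
\end{theorem}

\begin{proof}
We take $J=3\ell+10$, with $\ell$ as in Lemma \ref{schauder}.

\smallskip
{\it Step 1: uniform charts.} On $Z_m$ we have $|A|^2=r$. So there is $\rho>0$, independent of $m$
and $A$, such that $(A+z)(A+z)^*$ stays in a fixed compact subset of $\mathcal{U}$ for
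$|z|\leq2\rho$. On this ball, each derivative of the potential \eqref{chart} of $\omega_J$ is bounded
independently of $m$ and $A$. Its complex Hessian $g_J$ equals $I+O(1/m)$ at the origin. After
decreasing $\rho$ we have $\frac12I\leq g_J\leq2I$ on $B_{2\rho}$. In particular $\chi_A$ is a local
biholomorphism on this ball. We put
\[
\|\psi\|_0=\sup_A\|\psi\circ\chi_A\|_{C^{1/2}(B_\rho)},\qquad
\|v\|_2=\sup_A\|v\circ\chi_A\|_{C^{2,1/2}(B_\rho)} .
\]
The maps $\chi_A$ are uniformly Lipschitz. Curves from $\chi_A(0)$ shorter than a fixed constant lift
to $B_\rho$ with comparable length. Hence $\|\psi\|_0$ is uniformly equivalent to the intrinsic
H\"older norm of $(M_m,\omega_J)$, and it controls the norms on $B_{2\rho}$ as well.

\smallskip
{\it Step 2: existence.} The operator $\Delta+m$ is elliptic and self-adjoint, and it commutes with
$U(m)$. By Lemma \ref{sup} it is injective on invariant functions. So it is an isomorphism between
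the spaces of invariant functions of class $C^{2,1/2}$ and $C^{1/2}$. Lemmas \ref{sup} and
\ref{schauder}, with $\Gamma=Cm$, give
\[
\|(\Delta+m)^{-1}\psi\|_2\leq Cm^\ell\|\psi\|_0 .
\]
Let $e=\mathcal{F}_m(u^J)$. By Lemma \ref{approx}, the function $e$ and each of its derivatives are
$O(m^{-J})$ in the charts. We have
\[
\mathcal{F}_m(u^J+v)=e+(\Delta+m)v+\mathcal{N}(v),\qquad
\mathcal{N}(v)=\log\det(I+g_J^{-1}\partial\bar\partial v)-\Delta v .
\]
We expand the logarithm in the Banach algebra of matrix valued H\"older functions. Taking the trace
costs a factor $n\leq rm$. So if $\|v\|_2$ and $\|v'\|_2$ are below a fixed small constant, then
\[
\|\mathcal{N}(v)-\mathcal{N}(v')\|_0\leq Cm\,(\|v\|_2+\|v'\|_2)\,\|v-v'\|_2 .
\]
Since $J>2\ell+1$, the map $v\mapsto-(\Delta+m)^{-1}(e+\mathcal{N}(v))$ is, for large $m$, a
contraction of a ball of radius $Cm^{\ell-J}$ in the space of invariant functions. Its fixed point $v$
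is smooth by elliptic regularity. By Proposition \ref{reduced}(3), the K\"ahler form
$\omega_J+\ddb v$ has $\Ric=m\,g$.

\smallskip
{\it Step 3: higher derivatives.} In a chart put $g=g_J+\partial\bar\partial v$, so that
$\log\det g-\log\det g_J+mv+e=0$. Let $\partial_X$ be the derivative in a constant unit direction.
Then
\[
(g^{\bar ji}\partial_i\partial_{\bar j}+m)\,\partial_Xv
=-\partial_Xe-\tr\big((g^{-1}-g_J^{-1})\,\partial_Xg_J\big).
\]
The right side is $O(m^{\ell+1-J})$ in $C^{1/2}(B_\rho)$. By Lemma \ref{schauder},
$v=O(m^{2\ell+1-J})$ in $C^{3,1/2}(B_{\rho/2})$. Differentiating once more gives an equation for the
second derivatives of $v$, with the same operator and with right side $O(m^{2\ell+2-J})$ in
$C^{1/2}(B_{\rho/2})$. Hence
\begin{equation}\label{small}
\|v\circ\chi_A\|_{C^4(B_{\rho/4})}\leq Cm^{3\ell+2-J}=Cm^{-8}.
\end{equation}

\smallskip
{\it Step 4: the curvature.} Let $\mathcal{K}$ be the potential of $g$ in a chart $\chi_A$. At the
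origin $g$ is uniformly equivalent to the Euclidean metric. By \eqref{curv}, it suffices to bound
$(\mathcal{K}_{ik\bar j})$ as an operator $T_A\otimes T_A\to T_A$, and
$(\mathcal{K}_{i\bar jk\bar l})$ as an operator on $T_A\otimes T_A$.

These tensors have at most $n^4$ entries. So by \eqref{small} the contribution of $v$ is $O(m^{-6})$,
even in the Hilbert--Schmidt norm. The remaining part of $\mathcal{K}$ is $\Xi(S_1,\dots,S_{r^2})$,
where $\Xi=\Phi+u^J\circ\pi$ and the $S_a$ are the real coordinates of $(A+z)(A+z)^*$. The
derivatives of $\Xi$ are bounded independently of $m$. So are the norms of the covectors
$\partial S_a$ and the operator norms of the constant Hermitian forms $\partial\bar\partial S_a$.
Moreover $\partial_i\partial_kS_a=0$. By the chain rule, each of the two tensors is a sum of a fixed
number of terms. Up to the order of the factors, each term is a bounded multiple of a tensor product
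of the $\partial S_a$, $\bar\partial S_a$ and $\partial\bar\partial S_a$. The operator norm of a
tensor product is the product of the norms, and we conclude that $\|Q\|\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We multiply the metric of Theorem \ref{thmM} by $m$. Then $\Ric=g$ and $\|Q\|\leq C/m$. For
$(p,q)=(2,3)$ we have $r=6$ and $\dim L=12$, so $n=6m-12$. The other assertions are those of
Proposition \ref{topology}.
\end{proof}

\begin{thebibliography}{HKLR}

\bibitem[AP]{AP} D. V. Alekseevsky and A. M. Perelomov, {\it Invariant K\"ahler--Einstein metrics on
compact homogeneous spaces}, Funct. Anal. Appl. 20 (1986).

\bibitem[AC]{AC} A. Arvanitoyeorgos and I. Chrysikos, {\it Invariant Einstein metrics on flag
manifolds with four isotropy summands}, arXiv:0904.1690.

\bibitem[Ca]{Ca} E. Calabi, {\it M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci.
\'Ecole Norm. Sup. 12 (1979).

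\bibitem[CV]{CV} E. Calabi and E. Vesentini, {\it On compact, locally symmetric K\"ahler manifolds},
Ann. of Math. 71 (1960).

\bibitem[CD]{CD} P. Cannarsa and G. Da Prato, {\it Infinite-dimensional elliptic equations with
H\"older-continuous coefficients}, Adv. Differential Equations 1 (1996).

\bibitem[Fi]{Fi} J. Fine, {\it Constant scalar curvature K\"ahler metrics on fibred complex
surfaces}, J. Differential Geom. 68 (2004).

\bibitem[FRS]{FRS} H. Franzen, M. Reineke and S. Sabatini, {\it Fano quiver moduli}, Canad. Math.
Bull. 64 (2021).

\bibitem[Fu]{Fu} A. Futaki, {\it The Ricci curvature of symplectic quotients of Fano manifolds},
Tohoku Math. J. 39 (1987), 329--339.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of
Second Order}, 2nd ed., Springer, 1983.

\bibitem[HKLR]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek,
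{\it Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem[It]{It} M. Itoh, {\it On curvature properties of K\"ahler $C$-spaces}, J. Math. Soc. Japan
30 (1978).

\bibitem[JZ]{JZ} R.-Q. Jian and Z. Zhang, {\it The cross quadratic bisectional curvature of K\"ahler
$C$-spaces of classical type}, arXiv:2610.39012.

\bibitem[Ki]{Ki} A. D. King, {\it Moduli of representations of finite dimensional algebras}, Quart.
J. Math. Oxford 45 (1994).

\bibitem[KS]{KS} N. Koiso and Y. Sakane, {\it Non-homogeneous K\"ahler--Einstein metrics on compact
complex manifolds}, Lecture Notes in Math. 1201, Springer, 1986; Part II, Osaka J. Math. 25 (1988).

\bibitem[LP]{LP} X. Li and P. Petersen, {\it Holomorphic sectional curvature and the Calabi operator
on K\"ahler $C$-spaces}, arXiv:2611.07402.

\bibitem[Mok]{Mok} N. Mok, {\it The uniformization theorem for compact K\"ahler manifolds of
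nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988).

\bibitem[Ni]{Ni} L. Ni, {\it The fundamental group, rational connectedness and the positivity of
K\"ahler manifolds}, J. Reine Angew. Math. 774 (2021).

\bibitem[NWZ]{NWZ} L. Ni, Q. Wang and F. Zheng, {\it Manifolds with positive orthogonal Ricci
curvature}, arXiv:1806.10233.

\bibitem[NZ]{NZ} L. Ni and F. Zheng, {\it K\"ahler manifolds and cross quadratic bisectional
curvature}, J. Eur. Math. Soc. 27 (2025), 1715--1738; arXiv:1903.02701.

\bibitem[Sch]{Sch} G. W. Schwarz, {\it Smooth functions invariant under the action of a compact Lie
group}, Topology 14 (1975).

\bibitem[Zh]{Zh} S. Zhang, {\it Positive holomorphic sectional curvature on rational surfaces},
arXiv:2606.23333.

\end{thebibliography}

\end{document}
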